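\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
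\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\void}{void}

\title{\bfseries Generic pair potentials freeze in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Take a Poisson process in a $d$-dimensional hyperbolic space of curvature $-\kk$, impose a hard core, and use an edge-length functional $\sum f(\dist(x,y))$ as an energy. We study the resulting Gibbs point processes for arbitrary $d\ge2$ and $\kk>0$, assuming that some finite configuration has negative energy. For an open and dense set of continuous short-range potentials and all sufficiently low temperatures, the isometry group is spontaneously broken to a discrete subgroup, any prescribed number of stationary ergodic phases with different energies coexist, and some edge-length functional has a variance close to the squared volume. Moreover, the free energy on large closed hyperbolic manifolds depends on the sequence of manifolds. An arbitrarily weak smooth perturbation of bounded range produces this behaviour from any given potential. In Euclidean space no potential of this class behaves in this way.
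\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

A guiding question of stochastic geometry in hyperbolic space is how much of the behaviour of a model is decided by the curvature. Some models change qualitatively. Voronoi percolation acquires a phase with infinitely many unbounded clusters \cite{BS}, and Poisson hyperplanes lose their Gaussian fluctuations from dimension four on \cite{HHT}. Others change very little. Rosen, Schulte, Th\"ale and Trapp \cite{RSTT} proved that edge-length functionals of the radial spanning tree on a Poisson process have a variance of volume order and satisfy a central limit theorem, just as in flat space.

The present paper asks what happens when an edge-length functional acts on the points as an energy. This leads to Gibbs point processes with a pair potential, the standard model of a classical fluid. The central problem for these processes is whether they freeze, that is, whether at low temperature there are several Gibbs measures and the symmetry of the space is broken. In $\R^3$ this is expected for a wide range of potentials, but it is notoriously hard to prove, see \cite{BL}. Euclidean phase transitions have been established for special interactions, among them the Widom--Rowlinson model \cite{Ruelle}, Kac potentials with a four-body term \cite{LMP}, saturated interactions \cite{DR} and a specially constructed radial pair potential \cite{OAI}.

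For lattice systems, non-amenability is known to favour phase coexistence \cite{JS,SS}. The closest continuum result is due to Bowen, Michelen and Perkins \cite{BMP}. They showed that hard discs in the hyperbolic plane have two invariant Gibbs measures of different densities, provided the activity is high and the radius lies in a certain unbounded open set. Their proof relies on exactly known optimal packings. It is therefore confined to the plane and to discs which are not small on the scale of the curvature.

We prove that in hyperbolic space freezing is the generic behaviour. This holds in every dimension and for every negative curvature, however close to zero, and it requires no knowledge of the ground states. Besides non-uniqueness, we obtain the breaking of all continuous symmetries, an unbounded number of coexisting stationary phases, and the failure of volume-order variance asymptotics.

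The proof has three ingredients. First, a generic periodic net can be recognised from the unlabelled list of its short distances, so a pair potential can favour subsets of the net. Second, if the net lives on a long cyclic cover of a closed manifold, these distances encode a slowly varying function. Third, such a function cannot be carried by a process with trivial tail, nor by a configuration on a manifold with a good spectral gap. The resulting energy penalty does not deteriorate when the net is refined, whereas the cost of moving a near-optimal configuration onto the net tends to zero.

Several of these ideas have predecessors. Lifting Gibbs measures from compact quotients and telling them apart by a density is the strategy of \cite{BMP}. Penalising the distance from a periodic orbit is a standard device of ergodic optimisation, see \cite{Contreras}. Generic Euclidean configurations were reconstructed from unlabelled distances in \cite{BK,GGTZ}. Spectral obstructions for invariant processes appear in \cite{AE,BSV}, and our tail argument is in the spirit of the Kesten--Stigum bound \cite{KS}. Israel \cite{Israel} produced phase transitions by perturbing an interaction, but his perturbations have long range, whereas ours have a range fixed in advance.

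Subsection \ref{sec:results} contains the results and Subsection \ref{sec:euclid} sets them against the Euclidean theory. Sections \ref{sec:geometry} and \ref{sec:processes} collect the tools. Section \ref{sec:net} treats generic nets, and Section \ref{sec:force} constructs the perturbation. Gibbs measures are built in Section \ref{sec:gibbs} and analysed in Section \ref{sec:order}. The proof is completed in Section \ref{sec:proof}.

\subsection{Model and main results}\label{sec:results}

Fix $d\ge2$, $\kk>0$, a hard-core distance $r>0$ and an intensity $\gamma>0$. Let $\HH=\HH^d(\kk)$ be the hyperbolic space of curvature $-\kk$, with origin $o$ and distance $|xy|$. We write $B(x,t)$ for a closed ball, $V(t)$ for its volume, and $G$ for the group of orientation-preserving isometries. Let $\Omega$ be the set of all $\xi\subset\HH$ whose points have mutual distances at least $r$. It is compact and metrisable in the Fell topology. A probability measure on $\Omega$ is \emph{stationary} if it is $G$-invariant.

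Fix a continuous non-increasing function $w:[r,\infty)\to(0,\infty)$ with $\int_r^\infty w(t)e^{(d-1)\sqrt\kk\, t}\,\dint t<\infty$. It may decay arbitrarily fast. The space of \emph{potentials} is the Banach space
\[
\cF:=\{f\in C([r,\infty)): f(t)/w(t)\to0\text{ as }t\to\infty\},\qquad \|f\|:=\sup|f|/w .
\]
Smooth functions with compact support are dense in $\cF$. A \emph{parameter} is a pair $p=(f,\mu)\in\cF\times\R$, where $\mu$ is the chemical potential, and we put $p+h:=(f+h,\mu)$. The energy of a finite $\zeta\in\Omega$ is
\[
H_p(\zeta):=\sum_{\{x,y\}\subset\zeta}f(|xy|)-\mu|\zeta| .
\]
Let $\cP$ be the open set of parameters for which $H_p(\zeta)<0$ for some finite $\zeta$ with all distances larger than $r$. It contains $(f,\mu)$ for every $f$ if $\mu>0$, and it contains $(f,0)$ whenever $f$ takes a negative value. The condition excludes dilute gases with a very negative chemical potential.

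A probability measure $\nu$ on $\Omega$ is a \emph{Gibbs measure} for $p$ at inverse temperature $\beta$ if
\begin{equation}\label{eq:GNZ}
\E_\nu\sum_{x\in\xi}\psi(x,\xi\setminus\{x\})=\E_\nu\int_\HH\psi(x,\xi)\,\Pi(x,\xi)\,\dint x
\end{equation}
for all measurable $\psi\ge0$, where
\[
\Pi(x,\xi):=\gamma\,\mathbf 1\{\dist(x,\xi)\ge r\}\exp\Big(\beta\mu-\beta\sum_{y\in\xi}f(|xy|)\Big).
\]
This is equivalent to the Dobrushin--Lanford--Ruelle equations \cite{NZ}. For a weight function $k$ we consider the \emph{edge-length functional}
\[
\cL_{k,t}(\xi):=\sum_{x\in\xi\cap B(o,t)}\ \sum_{y\in\xi\setminus\{x\}}k(|xy|).
\]
The \emph{energy density} of a stationary $\nu$ is
$e_p(\nu):=V(t)^{-1}\E_\nu\big[\tfrac12\cL_{f,t}-\mu|\xi\cap B(o,t)|\big]$, which does not depend on $t$.

Finally, let $M=\Gamma\backslash\HH$ be a closed hyperbolic manifold. We identify finite subsets of $M$ with $\Gamma$-invariant sets $\xi\subset\HH$ and put
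\[
H_p^\Gamma(\xi):=\sum_{x\in\Gamma\backslash\xi}\Big(\frac12\sum_{y\in\xi\setminus\{x\}}f(|xy|)-\mu\Big),\qquad
Z(M):=\E\big[\mathbf 1\{\eta\in\Omega\}e^{-\beta H_p^\Gamma(\eta)}\big],
\]
where $\eta$ is a Poisson process on $M$ with intensity $\gamma$.

\begin{theorem}[Generic freezing]\label{thm:main}
For every $m\ge2$ there is an open and dense subset $\cU_m$ of $\cP$ such that for each $p\in\cU_m$ and all sufficiently large $\beta$ the following statements hold.
\begin{itemize}
\item[(a)] There is an extremal Gibbs measure whose stabiliser in $G$ is discrete. In particular, there is a continuum of extremal Gibbs measures.
\item[(b)] There are $m$ stationary ergodic Gibbs measures with pairwise different energy densities.
\item[(c)] Under one of these measures, some smooth real function $k$ with compact support satisfies
\[
\liminf_{t\to\infty}\frac{\Var[\cL_{k,t}]}{V(t)^{2-1/m}}>0 .
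\]
\item[(d)] There are closed hyperbolic manifolds $M_n$ and $M_n'$ with injectivity radii tending to infinity such that
\[
\limsup_{n\to\infty}\frac{\log Z(M_n)}{\vol(M_n)}<\liminf_{n\to\infty}\frac{\log Z(M_n')}{\vol(M_n')} .
\]
\end{itemize}
\end{theorem}

Density holds in a strong form. A single perturbation serves a whole compact family of parameters, and its range does not grow as its size shrinks.

\begin{theorem}[Perturbations of bounded range]\label{thm:pert}
For every compact $\cK\subset\cP$ there is $R<\infty$ with the following property. For all $m\ge2$ and $\eps>0$ there is a smooth function $h:[r,\infty)\to[0,\eps]$, vanishing on $[R,\infty)$, such that $\cK+h\subset\cU_m$. For hard spheres, that is, for $\cK=\{(0,1)\}$, one can take $R=C_d\,r$ with a constant $C_d$ depending only on $d$.
\end{theorem}

\begin{cor}\label{cor:residual}
There is a residual set of $f\in\cF$ such that $(f,\mu)\in\cU_m$ for all $m\ge2$ and all $\mu$ with $(f,\mu)\in\cP$. For these parameters the number of stationary ergodic Gibbs measures tends to infinity as $\beta\to\infty$.
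\end{cor}

\begin{rema}
Genericity refers to the weighted supremum norm. The perturbations $h$ oscillate rapidly and their derivatives are not small. In particular, the theorems do not decide whether the unperturbed hard sphere model freezes, and they do not contain the result of \cite{BMP}. We also do not claim that the discrete group in (a) is a lattice.
\end{rema}

\subsection{Comparison with the Euclidean case}\label{sec:euclid}

In $\R^d$ the normalised logarithm of the partition function on large tori converges to the pressure, so (d) has no counterpart. The pressure is convex in $\beta$. By the variational principle, $-e_p(\nu)$ is a subgradient of it for every stationary Gibbs measure $\nu$, see \cite{Georgii}. For any given $p$, statement (b) can therefore hold for at most countably many $\beta$, even with $m=2$. This is a weak form of the Gibbs phase rule, which says that coexistence is exceptional. Negative curvature reverses the rule: by Theorem \ref{thm:pert}, a generic compact family in $\cP$ consists entirely of parameters with $m$ phases at all low temperatures.

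Statement (a) is false in $\R^2$ for every continuous potential of finite range, since then all Gibbs measures are translation invariant \cite{Richthammer}. Statement (c) should be compared with the variance of order $V(t)$ found for Poisson input in \cite{RSTT}, and with the trivial upper bound of order $V(t)^2$.

\section{Background material about hyperbolic geometry}\label{sec:geometry}

Rescaling the metric only changes $r$, $\gamma$ and $w$, and it preserves the ratio $R/r$. From now on we therefore assume $\kk=1$.

\subsection{Towers of closed manifolds}

For a torsion-free cocompact lattice $\Gamma<G$, let $\sys(\Gamma)$ be the minimum of $|x\,gx|$ over $x\in\HH$ and $g\in\Gamma\setminus\{1\}$. Let $\lambda_1(\Gamma)$ be the first positive Laplace eigenvalue of $\Gamma\backslash\HH$. A \emph{tower} in $\Gamma$ is a decreasing sequence $\cT=(\Gamma_n)_{n\ge1}$ of finite-index subgroups with
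\[
\sys(\Gamma_n)\to\infty\qquad\text{and}\qquad\inf_n\lambda_1(\Gamma_n)>0 .
\]

\begin{prop}\label{prop:lattice}
There is a torsion-free cocompact lattice $\Gamma_0<G$ which admits a homomorphism onto $\Z$ and all of whose finite-index subgroups contain a tower.
\end{prop}

\begin{proof}
Consider the cocompact arithmetic lattice defined by the form $x_1^2+\dots+x_d^2-\sqrt2\,x_0^2$. By Millson \cite{Millson}, it has a torsion-free subgroup $\Gamma_0$ of finite index with positive first Betti number. The principal congruence subgroups of level $n!$ form a normal chain with trivial intersection, so their systoles tend to infinity. This chain has property $(\tau)$ \cite{BuS,Clozel}, which is equivalent to a uniform lower bound on $\lambda_1$ \cite[Section 4.3]{Lubotzky}. Property $(\tau)$ of a chain is preserved under intersection with a fixed subgroup of finite index \cite{AE}; for normal chains this is due to Shalom.
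\end{proof}

We fix $\Gamma_0$, and all towers are towers in $\Gamma_0$.

\subsection{Averages over balls}

Let $A_t$ be the operator of averaging over balls of radius $t$, and put $P:=A_1$. We recall some facts from \cite{Helgason}. For $\lambda\ge0$ let $\varphi_\lambda(|ox|)$ be the radial eigenfunction of $-\Delta$ with eigenvalue $\lambda$ and $\varphi_\lambda(0)=1$. On every eigenfunction with eigenvalue $\lambda$, the operator $A_t$ acts as multiplication by
\[
\widehat A_t(\lambda):=\frac1{V(t)}\int_{B(o,t)}\varphi_\lambda(|ox|)\,\dint x .
\]
The function $\widehat A_1$ is continuous, vanishes at infinity, and has modulus less than one for $\lambda>0$. Hence
\[
\varrho(\lambda):=\sup_{\lambda'\ge\lambda}|\widehat A_1(\lambda')|<1\qquad\text{for }\lambda>0 .
\]
It follows that $P$ has norm at most $a_0:=\varrho((d-1)^2/4)$ on $L^2(\HH)$, and norm at most $\varrho(\lambda_1(\Gamma))$ on the functions of mean zero in $L^2(\Gamma\backslash\HH)$. For $0\le\tau\le(d-1)/2$, the function $\varphi_{\tau(d-1-\tau)}$ is an average of functions $e^{\tau b}$, where $b$ is a Busemann function vanishing at $o$. Therefore
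\begin{equation}\label{eq:spherical}
\widehat A_t(\lambda)\ge e^{-\tau t}\qquad\text{for }0\le\lambda\le\tau(d-1-\tau).
\end{equation}

\begin{lemma}\label{lem:wave}
For every $\tau>0$ there are a finite-index subgroup $\Lambda$ of $\Gamma_0$ and a $\Lambda$-invariant function $F:\HH\to\mathbb C$ with $|F|=1$ and Lipschitz constant at most $\tau$, such that $P^nF\to0$ uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\vartheta:\Gamma_0\to\Z$ be onto. Integrating a closed one-form representing $\vartheta$ gives a Lipschitz function $u$ on $\HH$ with $u(gx)=u(x)+\vartheta(g)$. For a large integer $\ell\ge2$ put $F:=e^{2\pi iu/\ell}$ and $\Lambda:=\vartheta^{-1}(\ell\Z)$. A deck transformation multiplies $F$ by $e^{2\pi i/\ell}$, so $F$ has mean zero on $\Lambda\backslash\HH$. Thus $P^nF\to0$ in $L^2$. The convergence is uniform because $P$ is bounded from $L^2$ to $L^\infty$ on a closed manifold.
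\end{proof}

\section{Background material on stationary processes}\label{sec:processes}

A configuration in $\Omega$ has at most $V(t+r/2)/V(r/2)$ points in a ball of radius $t$. Consequently,
\begin{equation}\label{eq:tail}
\omega(t):=\sup_{x\in\HH,\ \xi\in\Omega}\ \sum_{y\in\xi,\ |xy|\ge t}w(|xy|)
\end{equation}
is finite for $t\ge r$ and tends to zero. It follows that $e_p(\nu)$ is Lipschitz in $p$, uniformly in $\nu$. It is also weakly continuous in $\nu$, as one sees by replacing the indicator of the ball by a continuous bump function.

\subsection{Fields and order}

A \emph{field} is a bounded measurable function $X:\HH\times\Omega\to\mathbb C$ with $X(gx,g\xi)=X(x,\xi)$ for $g\in G$. We identify it with the rotation-invariant function $X(o,\cdot)$ on $\Omega$. For stationary $\nu$, the fields span a closed subspace of $L^2(\nu)$, whose norm we denote by $\|\cdot\|_\nu$. The operators $A_t$ act on fields through the first variable. They are contractions and preserve expectations. They are self-adjoint, because any two points of $\HH$ are exchanged by an element of $G$.

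By the Bochner theorem for $\HH$, see \cite{Yaglom}, a centred field $X$ has covariance $\int\varphi_\lambda(|xy|)\,\sigma_X(\dint\lambda)$ for a finite measure $\sigma_X$ on $[0,\infty)$. The spectral measure of $X$ with respect to $P$ is then the image of $\sigma_X$ under $\widehat A_1$, and
\begin{equation}\label{eq:bochner}
\|A_tX\|_\nu^2=\int\widehat A_t(\lambda)^2\,\sigma_X(\dint\lambda).
\end{equation}
For $s>0$ and a smooth complex function $k$ with compact support, define the field
\[
W_{k,s}(x,\xi):=\sum_{y\in\xi\cap B(x,s)}\ \sum_{z\in\xi\setminus\{y\}}k(|yz|).
\]
For $a\in(0,1)$, we call a stationary $\nu$ \emph{$a$-ordered} if for some $k$ and $s$ the spectral measure of $W_{k,s}-\E_\nu W_{k,s}$ with respect to $P$ charges $(a,1]$. Passing to the real or imaginary part, we may then take $k$ real.

\subsection{Periodic configurations}

We call $\xi\in\Omega$ \emph{periodic} if it is invariant under a finite-index subgroup $\Gamma$ of $\Gamma_0$ and all its distances are strictly larger than $r$. Let $\nu_\xi$ be the law of $g^{-1}\xi$ for $g$ uniformly distributed in $\Gamma\backslash G$. This measure is stationary, and the expectation of a field $X$ under it is the mean of $X(\cdot,\xi)$ over $\Gamma\backslash\HH$. In particular, $e_p(\nu_\xi)=H_p^\Gamma(\xi)/\vol(\Gamma\backslash\HH)$.

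Let $\cA$ be the weak closure of the set of all $\nu_\xi$. For $a\in(0,1)$ and a tower $\cT=(\Gamma_n)$ we put
\begin{align*}
e_*(p)&:=\inf\{e_p(\nu):\nu\in\cA\},\\
e^{(a)}(p)&:=\inf\{e_p(\nu):\nu\in\cA\text{ is not $a$-ordered}\},\\
e(\cT,p)&:=\inf\{e_p(\nu_\xi):\xi\text{ is periodic and $\Gamma_n$-invariant for some }n\}.
\end{align*}
The empty configuration is admissible in all three infima, and all three are Lipschitz functions of $p$. With $a_\cT:=\varrho(\inf_n\lambda_1(\Gamma_n))<1$, every measure $\nu=\nu_\xi$ in the last infimum satisfies
\begin{equation}\label{eq:gap}
\|P(X-\E_\nu X)\|_\nu\le a_\cT\,\|X-\E_\nu X\|_\nu\qquad\text{for all fields }X .
\end{equation}
Hence
\begin{equation}\label{eq:compare}
e^{(a)}(p)\le e(\cT,p)\qquad\text{for }a\ge a_\cT .
\end{equation}

\begin{lemma}\label{lem:move}
Given a periodic $\xi$, a parameter $p$ and $\eps>0$, there is $\alpha\in(0,r/2)$ with the following property. Let $\Gamma$ be any finite-index subgroup of $\Gamma_0$ preserving $\xi$, and let $\xi'$ arise by moving the points of $\xi$, $\Gamma$-equivariantly, by at most $\alpha$. Then $\xi'$ is periodic and $|e_p(\nu_{\xi'})-e_p(\nu_\xi)|\le\eps$.
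\end{lemma}

\begin{proof}
The distances in $\xi$ form a locally finite set, so they are bounded away from $r$. Long distances contribute uniformly little by \eqref{eq:tail}, and $f$ is uniformly continuous on bounded intervals.
\end{proof}

\section{Recognising a generic net from its distances}\label{sec:net}

The next result is a periodic hyperbolic relative of the reconstruction theorems in \cite{BK,GGTZ}. It is essential that $K$ does not depend on the net. In this section and the next, isometries may reverse orientation.

\begin{prop}\label{prop:rigid}
There is an integer $K=K(d)\ge d+1$ with the following property. Let $\Lambda$ be a finite-index subgroup of $\Gamma_0$ with $\sys(\Lambda)>3R$, and let $J\ge1$. For almost every $\mathbf y=(y_1,\dots,y_J)\in\HH^J$, the set $Y:=\bigcup_i\Lambda y_i$ and the finite set $D$ of all distances in $(0,R]$ between points of $Y$ satisfy:
\begin{itemize}
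\item[(a)] Every $t\in D$ is realised by only one unordered pair of $\Lambda$-orbits.
\item[(b)] If a finite set $Z\subset\HH$ has at least $K$ points and all its distances belong to $D$, then $gZ\subset Y$ for some isometry $g$. Any other such isometry belongs to $\Lambda g$.
\end{itemize}
\end{prop}

\begin{proof}
We use the hyperboloid model $\HH\subset\R^{d+1}$, in which isometries are linear and the Lorentz form satisfies $\langle x,y\rangle=\cosh|xy|$. Let $\cC$ be the countable family of real-analytic functions on $\HH^J$ consisting of the constant $1$ and the functions $\langle y_i,gy_j\rangle$ with $i\ne j$ and $g\in\Lambda$. A non-zero analytic function vanishes only on a null set. Hence almost every $\mathbf y$ has the following two properties.
\begin{itemize}
\item[(G1)] A determinant with entries in $\cC$ which vanishes at $\mathbf y$ vanishes identically.
\item[(G2)] Any $d+1$ points of $Y$ from distinct orbits are linearly independent, and any $d+2$ such points are affinely independent.
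\end{itemize}
By (G1) for $2\times2$ determinants, distinct members of $\cC$ take distinct values at $\mathbf y$. Two points of $Y$ within distance $R$ lie in different orbits, so (a) follows.

Call $\{i,j\}$ an \emph{edge} if $i\neq j$ and some point of $\Lambda y_j$ lies within distance $R$ of $y_i$. That point is unique, and we write $c_{\{i,j\}}\in\cC$ for the corresponding function. Suppose that some indices are pairwise joined by edges. Choose a point in one of their orbits, and in each of the other orbits the point within distance $R$ of it. Since $\sys(\Lambda)>3R$, the chosen points realise all these edges simultaneously. We refer to this as \emph{lifting}.

Let $Z$ be as in (b). For $z\ne z'$ in $Z$ let $\epsilon(z,z')$ be the edge with $c_{\epsilon(z,z')}(\mathbf y)=\langle z,z'\rangle$, and put $\epsilon(z,z):=\emptyset$. For $S,S'\subset Z$, the \emph{block} $S\times S'$ is the matrix $(\langle z,z'\rangle)_{z\in S,z'\in S'}$. We shall use the following principle three times.
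\begin{itemize}
\item[$(*)$] Let $Q\subset Z$ and $z,z'\in Z\setminus Q$. Suppose that the block $Q\times Q$ is invertible and the block $(Q\cup\{z\})\times(Q\cup\{z'\})$ is singular. Then every index $i\in\epsilon(z,z')$ also occurs in the edge of some other entry of the latter block.
\end{itemize}
To see this, replace the entries by the corresponding members of $\cC$. By (G1), the determinant vanishes identically. If $i$ occurred only once, then varying $y_i$ alone would change exactly one entry, and this entry has a non-zero cofactor. This is impossible.

\medskip\noindent\emph{Step 1: a subset in general position.} Let $n_1\ge d+1$. If $K$ is large in terms of $n_1$ and $d$, then $Z$ contains $n_1$ points in a linear subspace $E$ of some dimension $q\in\{2,\dots,d+1\}$, any $q$ of which form a basis of $E$. We argue by induction on the dimension $q$ of a subspace containing the set. The case $q=2$ is clear, since distinct points of $\HH$ are linearly independent. For $q>2$, take a maximal subset in which any $q$ or fewer points are independent. If it has fewer than $n_1$ points, then the whole set is covered by at most $2^{n_1}$ proper subspaces, and we pass to the one containing the most points.

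The Lorentz form is non-degenerate on $E$, because $E$ meets $\HH$. For the points just found, every $q\times q$ block is therefore invertible, and every $(q+1)\times(q+1)$ block is singular.

\medskip\noindent\emph{Step 2: a subset congruent to a part of $Y$.} Colour each pair of these points once by the smaller and once by the larger index of its edge. If $n_1$ is large in terms of $d$, two applications of the canonical Ramsey theorem \cite{ER} give points $z_1,\dots,z_n$, with $n=4d+8$, on which both colourings are canonical. This means that, as a function of the pair $a<b$, each colouring is constant, an injective function of $a$, an injective function of $b$, or injective.

Suppose that one colouring is injective. The other is injective too or takes at most $n<\binom n2$ values. Hence some index occurs in $\epsilon(z_a,z_b)$ for one pair $\{a,b\}$ and for at most one further pair. Let $Q$ consist of $q$ points outside these pairs. Then $(*)$ is violated for $z=z_a$ and $z'=z_b$.

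If neither colouring depends on $a$, or neither depends on $b$, then the block $\{z_1,\dots,z_q\}\times\{z_{q+1},\dots,z_{2q}\}$ has rank one, contrary to Step 1. It follows that
\[
\epsilon(z_a,z_b)=\{u(a),v(b)\}\qquad\text{for }a<b,
\]
with injective functions $u$ and $v$. Let $q+2\le a\le n-2$ and suppose that $v(a)\ne u(a)$. There is at most one $b'$ with $v(b')=u(a)$. Avoiding it, choose $b>a$ and a set $Q$ of $q$ points among $z_1,\dots,z_{a-1}$. In the block $(Q\cup\{z_a\})\times(Q\cup\{z_b\})$, the index $u(a)$ then occurs only at $(z_a,z_b)$, which contradicts $(*)$.

Thus $\epsilon(z_a,z_b)=\{u(a),u(b)\}$ on $Z':=\{z_a:q+2\le a\le n-2\}$, a set of at least $3d+4$ points. By lifting, $Z'$ is isometric to a subset of $Y$. Isometries between subsets of $\HH$ extend to $\HH$. After moving $Z$ we may therefore assume that $z_a\in\Lambda y_{u(a)}$ for all $z_a\in Z'$.

\medskip\noindent\emph{Step 3: the remaining points.} Let $z\in Z\setminus Z'$. Call an index $i$ \emph{foreign} if $i\in\epsilon(z,z_a)$ for some $z_a\in Z'$ with $u(a)\ne i$. A foreign index is missing from $\epsilon(z,z_b)$ for at most $d+1$ points $z_b\in Z'$. Otherwise we could form a set $Q$ of $d+1$ such points with $u(b)\ne i$. The block $Q\times Q$ is invertible by (G2), and every block of size $d+2$ is singular, so $(*)$ would be violated for $z$ and $z_a$.

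Every edge has two indices, so there is a foreign index. If there were two, they would form the edge $\epsilon(z,z_b)$ for at least $3d+4-2(d+1)=d+2$ points $z_b$. These points would lie in an affine hyperplane $\langle z,\cdot\rangle=\mathrm{const}$, contrary to (G2). So there is exactly one foreign index $i$, and $\epsilon(z,z_b)=\{i,u(b)\}$ for all $z_b\in Z'$. Lifting, started at a point of $Z'$, gives $x\in\Lambda y_i$ with $\langle x,z_b\rangle=\langle z,z_b\rangle$ for all $z_b\in Z'$. As $Z'$ spans $\R^{d+1}$, we obtain $z=x\in Y$.

\medskip\noindent\emph{Step 4: uniqueness.} Let $g$ and $g'$ map $Z$ into $Y$. For distinct $z,z',z''\in Z$, the orbit of $gz$ is given by the only common index of $\epsilon(z,z')$ and $\epsilon(z,z'')$, and so is the orbit of $g'z$. After composing $g$ with an element of $\Lambda$, the two isometries agree at one point of $Z$. Since $\sys(\Lambda)>2R$, they then agree on $Z$. By (G2), $Z$ spans $\R^{d+1}$, so they coincide.
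\end{proof}

\section{An edge-length functional that forces order}\label{sec:force}

For a given radius $s_0\ge r$ we write $\void(\nu):=\nu(\xi\cap B(o,s_0)=\emptyset)$. The following proposition is the core of the paper. Its point is that $\delta$ does not depend on the mesh size $\alpha$.

\begin{prop}\label{prop:force}
Let $a\in(0,1)$, $s_0\ge r$ and $R:=30Ks_0$. There are a finite-index subgroup $\Lambda$ of $\Gamma_0$ and $\delta>0$ with the following property. For every $\alpha>0$ there are a $\Lambda$-invariant set $Y$ meeting every ball of radius $\alpha$ and a smooth function $h:[r,\infty)\to[0,1]$ such that
\begin{itemize}
\item[(a)] $h$ vanishes on $[R,\infty)$ and at all distances $|yz|\ge r$ with $y,z\in Y$;
\item[(b)] every stationary $\nu$ with $\void(\nu)+e_{(h,0)}(\nu)\le\delta$ is $a$-ordered.
\end{itemize}
\end{prop}

We need a stable version of Proposition \ref{prop:rigid}, which is proved at the end of this section.

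\begin{lemma}\label{lem:stable}
Let $Y$ and $D$ be as in Proposition \ref{prop:rigid} with $R=6s$, and let $\rho,\eps_0>0$. There is $\theta>0$ with the following property. Suppose that $Z\in\Omega$ is contained in $B(o,\rho+2s)$ and that
\begin{itemize}
\item[(i)] $|Z\cap B(x,s)|\ge K$ for all $x\in B(o,\rho)$;
\item[(ii)] $\dist(|yz|,D)<\theta$ for all distinct $y,z\in Z$ with $|yz|\le5s$.
\end{itemize}
Then some isometry maps every point of $Z$ to within distance $\eps_0$ of $Y$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:force}]
\emph{Constants independent of $\alpha$.} Put $s:=5Ks_0$, so that $R=6s$. Choose a smooth $k_1:[r,\infty)\to[0,1]$ equal to $1$ on $[r,2s]$ and to $0$ on $[3s,\infty)$. The field $N:=W_{k_1,s}$ is bounded by a constant $N_*\ge1$. Put
\[
\tau:=\frac{1-a}{20N_*}.
\]
By Lemma \ref{lem:wave} there are $\Lambda$, a $\Lambda$-invariant function $F$ with $|F|=1$ and Lipschitz constant at most $\tau/(4s+1)$, and $n\ge1$ with $\sup|P^nF|\le\tau$. Passing to a subgroup, we assume $\sys(\Lambda)>3R$. Set
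\[
\rho:=n+2s,\qquad \delta:=\frac{\tau^2}{V(\rho+2s)\max\{2,1/V(s_0)\}} .
\]

\emph{The net and the potential.} Given $\alpha$, choose finitely many $\Lambda$-orbits whose union meets every ball of radius $\alpha/2$. Move them by less than $\alpha/2$ to obtain $Y$ and $D$ as in Proposition \ref{prop:rigid}. Choose $\eps_0\le\min\{1,r/3\}$ so small that the intervals $[t-2\eps_0,t+2\eps_0]$, $t\in D$, are disjoint, and take $\theta$ from Lemma \ref{lem:stable}. Let $h:[r,\infty)\to[0,1]$ be smooth, with $h=0$ on $D\cup[R,\infty)$ and $h=1$ on $\{t\le5s:\dist(t,D)\ge\theta\}$. Then (a) holds.

\emph{A likely event.} Let $\nu$ be as in (b), and let $\cG$ be the event that $Z=\xi\cap B(o,\rho+2s)$ satisfies (i) and (ii). A ball of radius $s$ contains $K$ disjoint balls of radius $2s_0$. So if (i) fails, the set of $x\in B(o,\rho+2s)$ with $\xi\cap B(x,s_0)=\emptyset$ has volume at least $V(s_0)$. If (ii) fails, then $\cL_{h,\rho+2s}\ge1$. Markov's inequality gives
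\[
\nu(\cG^c)\le V(\rho+2s)\Big(\frac{\void(\nu)}{V(s_0)}+2e_{(h,0)}(\nu)\Big)\le\tau^2 .
\]

\emph{Reading $F$ from the distances.} By Proposition \ref{prop:rigid} (a), each $t\in D$ determines two orbits. Let $F_t$ be the value of $F$ on one of them. Choose a smooth complex function $k_0$ with $|k_0|\le1$ which equals $F_t$ on $[t-2\eps_0,t+2\eps_0]$ for each $t\in D$. Define the fields
\[
W:=W_{k_0k_1,s},\qquad X:=W/N,
\]
with $X:=0$ where $N=0$. Then $|X|\le1$ and $W=NX$.

Suppose that $\cG$ occurs, let $g$ be the isometry from Lemma \ref{lem:stable}, and let $x\in B(o,n)$. By (i) we have $N(x)\ge1$. Moreover, $X(x)$ is a convex combination of values $k_0(|yz|)$ with $y,z\in Z\cap B(x,4s)$ and $r\le|yz|\le3s$. Choose $y',z'\in Y$ within distance $\eps_0$ of $gy$ and $gz$. Then $|y'z'|$ lies in $D$ and differs from $|yz|$ by at most $2\eps_0$. Hence $k_0(|yz|)$ equals $F(y')$ or $F(z')$. Both points lie in $B(gx,4s+1)$, and so
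\begin{equation}\label{eq:read}
|X(x)-F(gx)|\le\tau\qquad\text{for all }x\in B(o,n).
\end{equation}
On $\cG$ it follows that $|P^nX(o)|\le2\tau$, $|PX(o)-X(o)|\le3\tau$ and $|X(o)|\ge1-\tau$. Since $\E_\nu X=\E_\nu P^nX$, we obtain
\begin{equation}\label{eq:three}
|\E_\nu X|\le3\tau,\qquad\|(I-P)X\|_\nu\le5\tau,\qquad\E_\nu[W\overline X]=\E_\nu[N|X|^2]\ge\frac12 .
\end{equation}

\emph{Conclusion.} Suppose that $\nu$ is not $a$-ordered. By the spectral theorem, $W-\E_\nu W=(I-P)U$ for some $U$ with $\|U\|_\nu\le N_*/(1-a)$. As $P$ is self-adjoint, \eqref{eq:three} yields
\[
\frac12\le\|U\|_\nu\,\|(I-P)X\|_\nu+|\E_\nu W|\,|\E_\nu X|\le\frac{8\tau N_*}{1-a}=\frac25 .
\]
This contradiction proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
Otherwise there are counterexamples $Z_j$ with $\theta_j\to0$. Their cardinalities are bounded, so a subsequence converges point by point to some $Z\in\Omega$. The limit satisfies (i), since the balls are closed, and all its distances below $5s$ belong to $D$. For $x\in B(o,\rho)$, Proposition \ref{prop:rigid} gives an isometry $g_x$ mapping $Z\cap B(x,2s)$ into $Y$. If $|xx'|\le s$, then both $g_x$ and $g_{x'}$ map $Z\cap B(x,s)$ into $Y$, so $\Lambda g_x=\Lambda g_{x'}$. The coset $\Lambda g_x$ is therefore independent of $x$, and $g_oZ\subset Y$. Then $g_o$ has the required property for $Z_j$ with $j$ large, a contradiction.
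\end{proof}

\section{Gibbs measures along a tower}\label{sec:gibbs}

Every tower produces a stationary phase with nearly the least energy available on that tower. The spectral gap makes this phase ergodic.

\begin{prop}\label{prop:gibbs}
Let $\cT=(\Gamma_n)$ be a tower, $M_n:=\Gamma_n\backslash\HH$, $p$ a parameter and $\eps>0$. For all sufficiently large $\beta$ the following holds.
\begin{itemize}
\item[(a)] For all large $n$,
\[
-\beta\big(e(\cT,p)+\eps\big)\le\frac{\log Z(M_n)}{\vol(M_n)}\le-\beta\,e(\cT,p).
\]
\item[(b)] There is a stationary ergodic Gibbs measure $\nu\in\cA$ with $e(\cT,p)\le e_p(\nu)\le e(\cT,p)+2\eps$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $\sys(\Gamma_n)>r$, the Poisson process on $M_n$ almost surely has no distance equal to $r$. This gives the upper bound. For the lower bound, choose a periodic $\Gamma_{n_0}$-invariant $\xi$ with $e_p(\nu_\xi)\le e(\cT,p)+\eps/3$, and take $\alpha$ from Lemma \ref{lem:move} with $\eps/3$. Let $n\ge n_0$. The probability that the Poisson process has exactly one point in each ball of radius $\alpha$ around $\Gamma_n\backslash\xi$, and no further points, is
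\[
e^{-\gamma\vol(M_n)}\big(\gamma V(\alpha)\big)^{|\Gamma_n\backslash\xi|}\ge e^{-C\vol(M_n)},
\]
where $C$ depends neither on $n$ nor on $\beta$. On this event the energy density is at most $e(\cT,p)+2\eps/3$. The lower bound follows for $\beta\ge3C/\eps$.

(b) Let $\xi_n$ have density $Z(M_n)^{-1}\mathbf 1_\Omega\, e^{-\beta H_p^{\Gamma_n}}$ with respect to the Poisson process on $M_n$. By (a), for large $n$,
\begin{equation}\label{eq:energy}
\mathbb P\big(e_p(\nu_{\xi_n})>e(\cT,p)+2\eps\big)\le e^{-\beta\eps\vol(M_n)}\longrightarrow0 .
\end{equation}
For a real continuous $\psi$ on $\HH\times\Omega$ with compact support, put
\[
\Delta_\psi(\xi):=\sum_{x\in\xi}\psi(x,\xi\setminus\{x\})-\int_\HH\psi(x,\xi)\,\Pi(x,\xi)\,\dint x .
\]
This is a continuous function on $\Omega$, by \eqref{eq:tail} and because $\{x:\dist(x,\xi)=r\}$ is a null set. For periodic $\xi$ let $\Phi_\psi(\xi):=\int\Delta_\psi\,\dint\nu_\xi$. We claim that
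\begin{equation}\label{eq:defect}
\E\big[\Phi_\psi(\xi_n)^2\big]\longrightarrow0 .
\end{equation}
Let $\Psi(x,\xi)$ be bounded and measurable, and let it vanish for $x$ outside a ball which embeds into $M_n$. The Mecke equation \cite[Theorem 4.1]{LP} on $M_n$ gives
\begin{equation}\label{eq:mecke}
\E\sum_{x\in\xi_n}\Psi(x,\xi_n\setminus\Gamma_nx)
=\E\int_\HH\Psi(x,\xi_n)\,\Pi(x,\xi_n)\exp\Big(-\frac\beta2\sum_{y\in\Gamma_nx\setminus\{x\}}f(|xy|)\Big)\dint x .
\end{equation}
We apply this to $\Psi(x,\xi)=\psi(g^{-1}x,g^{-1}\xi)\Phi_\psi(\xi)$ with $g\in G$, and make three replacements, each with a uniformly small error. The exponential factor tends to $1$ by \eqref{eq:tail}. In the argument of $\psi$ we may replace $\xi_n\setminus\Gamma_nx$ by $\xi_n\setminus\{x\}$, because $\psi$ is uniformly continuous and $\sys(\Gamma_n)\to\infty$. Finally, we may replace $\Phi_\psi(\xi_n\setminus\Gamma_nx)$ by $\Phi_\psi(\xi_n)$. Indeed, $\Delta_\psi$ is bounded and uniformly continuous, and for each $t$ the points within distance $t$ of one orbit fill at most a fraction $V(t)/\vol(M_n)$ of $M_n$. Thus \eqref{eq:mecke} shows that
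\[
\E\big[\Phi_\psi(\xi_n)\,\Delta_\psi(g^{-1}\xi_n)\big]\longrightarrow0\qquad\text{uniformly in }g .
\]
Averaging over $g\in\Gamma_n\backslash G$ gives \eqref{eq:defect}.

Fix a countable family of functions $\psi$ which, for each integer $t$, contains a uniformly dense subset of the continuous functions supported in $B(o,t)\times\Omega$. By \eqref{eq:energy}, \eqref{eq:defect} and a diagonal argument, we can choose periodic realisations $\xi_n$, along a subsequence, such that $e_p(\nu_{\xi_n})\le e(\cT,p)+2\eps$ and $\Phi_\psi(\xi_n)\to0$ for all $\psi$ in the family. Let $\nu\in\cA$ be a limit point of the measures $\nu_{\xi_n}$. It has the required energy density. The two sides of \eqref{eq:GNZ} define Radon measures on $\HH\times\Omega$ which agree on the family, so $\nu$ is a Gibbs measure.

Inequality \eqref{eq:gap} passes to $\nu$ for continuous fields, and then to all fields by approximation. The indicator of an event which is almost surely invariant under each $g\in G$ agrees almost surely with a field fixed by $P$. By \eqref{eq:gap} it is constant, so $\nu$ is ergodic.
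\end{proof}

\section{Symmetry breaking and variance bounds}\label{sec:order}

We now derive the consequences of order which appear in parts (a) and (c) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:break}
Let $\nu$ be a stationary ergodic Gibbs measure which is $a_0$-ordered. Then almost every extremal component of $\nu$ has a discrete stabiliser in $G$.
\end{prop}

\begin{proof}
We first show that the tail $\sigma$-field $\bigcap_t\sigma(\xi\setminus B(o,t))$ is not trivial. Let $W$ be a centred field $W_{k,s}-\E_\nu W_{k,s}$ whose spectral measure charges $(a_0,1]$. With $q(u):=\max\{u-a_0,0\}$, the element $U:=q(P)PW$ of $L^2(\nu)$ is non-zero and has mean zero. Choose polynomials $q_j$ converging to $q$ uniformly on $[-1,1]$. Then $U$ is the $L^2(\nu)$-limit of
\[
q_j(P)PW(o)=\int_\HH b_j(x)W(x)\,\dint x,\qquad b_j:=q_j(P)\frac{\mathbf 1_{B(o,1)}}{V(1)} .
\]
The spectrum of $P$ on $L^2(\HH)$ lies in $[-a_0,a_0]$, where $q$ vanishes. Hence $b_j\to0$ in $L^2(\HH)$, and the contribution of any fixed ball to the integral tends to zero. Since $W(x)$ depends only on the points within a bounded distance of $x$, the variable $U$ is almost surely a function of $\xi\setminus B(o,t)$ for every $t$. So it is a non-constant tail variable.

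The conditional laws $\nu^\xi$ of $\nu$ given the tail $\sigma$-field are almost surely extremal Gibbs measures \cite[Chapter 2]{Preston}. For each $g\in G$ we have $\nu^{g\xi}=g\nu^\xi$ almost surely. The law $\mathbb Q$ of $\nu^\xi$ is therefore invariant and ergodic for the continuous action of $G$ on the probability measures on $\Omega$. By the first paragraph, $\mathbb Q$ is not a point mass.

Assign to each measure the Lie algebra of its stabiliser. This is an equivariant Borel map into the subspaces of $\mathfrak g=\mathfrak{so}(d,1)$, and by ergodicity the dimension is $\mathbb Q$-almost surely constant. We obtain a $G$-invariant probability measure on a Grassmannian of $\mathfrak g$. Furstenberg's lemma \cite{Furstenberg} states that, for a finite-dimensional representation of a connected non-compact simple Lie group, every invariant probability measure on the projective space is carried by fixed points. Applied to an exterior power of $\mathfrak g$, it shows that the Lie algebra is almost surely an ideal, that is, $\{0\}$ or $\mathfrak g$. In the second case $G$ would fix $\mathbb Q$-almost every point, and ergodicity would make $\mathbb Q$ a point mass. Hence the stabiliser is almost surely discrete.
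\end{proof}

\begin{prop}\label{prop:variance}
For every $m\ge2$ there is $a_m\in[a_0,1)$ such that every $a_m$-ordered stationary measure satisfies the variance bound in Theorem \ref{thm:main} (c).
\end{prop}

\begin{proof}
Put $\tau:=(d-1)/(2m)$, $\lambda:=\tau(d-1-\tau)$ and $a_m:=\varrho(\lambda)\ge a_0$. If $\nu$ is $a_m$-ordered, there is a field $W=W_{k,s}-\E_\nu W_{k,s}$ with real $k$ and $\sigma_W([0,\lambda))>0$. By \eqref{eq:spherical} and \eqref{eq:bochner},
\[
\|A_tW\|_\nu^2\ge\sigma_W([0,\lambda))\,e^{-(d-1)t/m}.
\]
The sets $B(o,t)\cap B(y,s)$ and $B(o,s)\cap B(y,t)$ have the same volume. Hence $V(t)A_tW_{k,s}=V(s)A_sW_{k,t}$. Since $A_s$ is a contraction and $W_{k,t}(o)=\cL_{k,t}$, we get
\[
\Var[\cL_{k,t}]\ge\frac{V(t)^2}{V(s)^2}\,\|A_tW\|_\nu^2 .
\]
The claim follows because $V(t)$ is of order $e^{(d-1)t}$.
\end{proof}

\section{Generic freezing: proof of Theorems \ref{thm:main} and \ref{thm:pert}}\label{sec:proof}

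It remains to turn Proposition \ref{prop:force} into a gap between energies. We use the fact that configurations of nearly minimal energy have few large holes, whose proof closes the paper.

\begin{lemma}\label{lem:holes}
For every compact $\cK\subset\cP$ there are $s_0\ge r$, $c>0$ and an open set $\cN$ with $\cK\subset\cN\subset\cP$ such that
\[
e_p(\nu)\ge e_*(p)+c\,\void(\nu)\qquad\text{for all }p\in\cN\text{ and }\nu\in\cA .
\]
For $\cK=\{(0,1)\}$ one can take $s_0=2r$.
\end{lemma}

\begin{prop}\label{prop:step}
Let $s_0$, $c$ and $\cN$ be as in Lemma \ref{lem:holes}, and put $R:=30Ks_0$. Let $\cK'\subset\cN$ be compact, $a\in(0,1)$ and $\eps\in(0,c]$. Then there are a tower $\cT'$ and a smooth $h:[r,\infty)\to[0,\eps]$, vanishing on $[R,\infty)$, such that
\[
e(\cT',p+h)<e^{(a)}(p+h)\qquad\text{for all }p\in\cK' .
\]
\end{prop}

\begin{proof}
Take $\Lambda$ and $\delta$ from Proposition \ref{prop:force}. Choose $p_1,\dots,p_l\in\cK'$ such that for every $p\in\cK'$ there is $j$ with $|e_p(\nu)-e_{p_j}(\nu)|\le\eps\delta/5$ for all stationary $\nu$. Choose periodic configurations $\xi_j$ with $e_{p_j}(\nu_{\xi_j})\le e_*(p_j)+\eps\delta/5$. They are all invariant under one finite-index subgroup $\Gamma$ of $\Lambda$. Let $\cT'$ be a tower in $\Gamma$.

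Let $\alpha$ be so small that Lemma \ref{lem:move} applies to each pair $\xi_j,p_j$ with error $\eps\delta/5$. Let $Y$ and $h_0$ be the set and the function which Proposition \ref{prop:force} provides for this $\alpha$, and put $h:=\eps h_0$. Moving the points of $\xi_j$ by at most $\alpha$, we obtain a $\Gamma$-invariant periodic configuration $\xi_j'\subset Y$. The function $h$ vanishes at all its distances. So for $p\in\cK'$ and a suitable $j$,
\[
e(\cT',p+h)\le e_{p+h}(\nu_{\xi_j'})=e_p(\nu_{\xi_j'})\le e_*(p)+\tfrac45\,\eps\delta .
\]
On the other hand, let $\nu\in\cA$ be a measure which is not $a$-ordered. Lemma \ref{lem:holes} and Proposition \ref{prop:force} (b) give
\[
e_{p+h}(\nu)=e_p(\nu)+\eps\,e_{(h_0,0)}(\nu)\ge e_*(p)+\eps\big(\void(\nu)+e_{(h_0,0)}(\nu)\big)\ge e_*(p)+\eps\delta .
\]
Taking the infimum over such $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pert}]
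Let $\cU_m$ be the set of all $p\in\cP$ for which there are towers $\cT_1,\dots,\cT_m$ with
\begin{equation}\label{eq:U}
e(\cT_1,p)>\dots>e(\cT_m,p)\qquad\text{and}\qquad e^{(a_m)}(p)>e(\cT_m,p).
\end{equation}
All these quantities are continuous in $p$, so $\cU_m$ is open.

Let $p\in\cU_m$, and choose $\eps>0$ such that $2\eps$ is smaller than every gap in \eqref{eq:U}. For all large $\beta$, Proposition \ref{prop:gibbs} (b) gives stationary ergodic Gibbs measures $\nu_1,\dots,\nu_m\in\cA$ with pairwise different energy densities. This is (b). Since $e_p(\nu_m)<e^{(a_m)}(p)$, the measure $\nu_m$ is $a_m$-ordered, and hence also $a_0$-ordered. Propositions \ref{prop:break} and \ref{prop:variance} give (a) and (c). Proposition \ref{prop:gibbs} (a), applied to $\cT_1$ and $\cT_2$, gives (d).

Now let $\cK\subset\cP$ be compact and $\eps>0$. Take $s_0$, $c$ and $\cN$ from Lemma \ref{lem:holes}, and put $R:=30Ks_0$. For hard spheres this is $60Kr$. We start with $\cK_1:=\cK$ and an arbitrary tower $\cT_1$. Suppose that $\cK_j\subset\cN$ is compact and that $e(\cT_1,\cdot)>\dots>e(\cT_j,\cdot)$ on $\cK_j$. Apply Proposition \ref{prop:step} to $\cK_j$, with $a:=\max\{a_m,a_{\cT_j}\}$ and an amplitude $\eps_j\le\min\{c,\eps/m\}$. We obtain a tower $\cT_{j+1}$ and a function $h_j$ with $\|h_j\|\le\eps_j/w(R)$. If $\eps_j$ is small enough, then $\cK_{j+1}:=\cK_j+h_j$ lies in $\cN$ and the previous strict inequalities persist on it. Moreover, for $p\in\cK_{j+1}$, \eqref{eq:compare} and the monotonicity of $e^{(a)}$ in $a$ give
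\[
e(\cT_{j+1},p)<e^{(a)}(p)\le\min\big\{e(\cT_j,p),\,e^{(a_m)}(p)\big\}.
\]
After $m-1$ steps, \eqref{eq:U} holds on $\cK_m$. Thus $h:=h_1+\dots+h_{m-1}$ proves Theorem \ref{thm:pert}. Applied to a single point, that theorem shows that $\cU_m$ is dense in $\cP$, because $\|h\|\le\eps/w(R)$ and $R$ does not depend on $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:residual}]
For a compact interval $I$ with rational endpoints, the sets
\[
O_I:=\{f:\{f\}\times I\subset\cP\}\qquad\text{and}\qquad O_{I,m}:=\{f:\{f\}\times I\subset\cU_m\}
\]
are open. By Theorem \ref{thm:pert}, $O_{I,m}$ is dense in $O_I$, so $O_I\setminus O_{I,m}$ is nowhere dense. Every $f$ outside the countable union of these differences has the first property claimed. The second follows from Theorem \ref{thm:main} (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holes}]
By compactness there are $s_1\ge0$, $c_1>0$ and a bounded open neighbourhood $\cN$ of $\cK$ with the following property. For each $p=(f,\mu)\in\cN$ there is $\zeta\subset B(o,s_1)$ with all distances larger than $r$ and $H_p(\zeta)\le-2c_1$. By \eqref{eq:tail} we can choose $s_0>s_1+r$ such that always
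\begin{equation}\label{eq:interaction}
|\zeta|\,\|f\|\,\omega(s_0-s_1)\le c_1 .
\end{equation}
For $\cK=\{(0,1)\}$ we may take $\zeta=\{o\}$, $s_1=0$, $c_1=1/4$ and $s_0=2r$, provided $\cN$ is small.

Let $\xi$ be periodic and $\Gamma$-invariant. Passing to a subgroup, we assume $\sys(\Gamma)>2s_0$. In the set $E:=\{x:\xi\cap B(x,s_0)=\emptyset\}$ choose a maximal $\Gamma$-invariant subset $E_0$ with all distances larger than $2s_0$. The balls of radius $2s_0$ around $E_0$ cover $E$, so
\[
|\Gamma\backslash E_0|\ge\frac{\void(\nu_\xi)\vol(\Gamma\backslash\HH)}{V(2s_0)} .
\]
Add to $\xi$, $\Gamma$-equivariantly, a copy of $\zeta$ around every point of $E_0$. Each copy has distance larger than $s_0-s_1>r$ from all other points, so the new configuration is periodic. By \eqref{eq:interaction}, its energy $H_p^\Gamma$ is at most $H_p^\Gamma(\xi)-c_1|\Gamma\backslash E_0|$. Its energy density is at least $e_*(p)$. This proves the inequality for $\nu_\xi$, with $c:=c_1/V(2s_0)$. The event $\{\xi\cap B(o,s_0)=\emptyset\}$ is open, so $\void$ is lower semicontinuous, and the inequality extends to all of $\cA$.
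\end{proof}

\end{document}
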